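\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\F{{\mathscr F}}
\def\ve{\varepsilon}
\def\VC{{\mathrm{VC}}}
\def\dist{{\mathrm{dist}}}

\title{Optimal Lower Bounds for Metric Tree Indexing Schemes\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of exact similarity search with metric trees in Pestov's model. A dataset of $n$ points is sampled from a domain of concentration dimension $d$, where $n$ is superpolynomial and subexponential in $d$, and the superlevel sets of the admissible $1$-Lipschitz decision functions have VC dimension at most $p$. Pestov proved the lower bound $\Omega(n^{1/4})$ for $p=o(n^{1/4}/\log^2n)$. We prove the bound $n/(4p)$ for every $p$, and show that it is optimal up to a constant factor among general domains. For the Hamming cube, the gaussian space, and the Euclidean sphere, ball and cube we improve it to $\Omega(\min\{n,nd/p\})$, which is linear in $n$ for $vp$-trees and $M$-trees. On the Hamming cube the optimal cost is $\Theta(\min\{n,nd/p\}+\log n)$ for all $p$. On the same domain, the bound $n^{1-o(1)}/p$ holds for search trees of size $e^{o(d)}$ even if the pruning rules are not Lipschitz, datapoints are replicated, and the nearest neighbour is found only with constant probability.
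\end{abstract}

\section*{Introduction}

A metric tree \cite{U} avoids reading the whole dataset by evaluating $1$-Lipschitz decision functions at the query point. A sufficiently large value certifies that an entire branch holds nothing of interest. In high dimensions Lipschitz functions are nearly constant, and such certificates become scarce. We ask exactly how much can still be saved over a linear scan.

Pestov \cite{P1} gave the question a rigorous form. The $n$ datapoints and the query are drawn independently from a metric space with measure whose concentration function is gaussian with dimension parameter $d$, where $n=d^{\omega(1)}$ and $\log n=o(d)$. The tree may be built after seeing the data, but its decision functions come from a class fixed beforehand, whose superlevel sets have VC dimension at most $p$. The main theorem of \cite{P1} says that the average cost of a query is $\Omega(n^{1/4})$ when $p=o(n^{1/4}/\log^2n)$.

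We know of no later improvement for general decision functions. More is known about particular schemes. Degeneration to a linear scan was studied for indexes with convex cells in \cite{WSB,SR}, and recently for $k$-d trees by Bazzani and Dasgupta \cite{BD}. For pivot tables, Volnyansky and Pestov \cite{VP,P2} proved the bound $\Omega(n/(d\log n))$, and a linear bound holds if the pivots are themselves datapoints \cite{P2}.

Our first result (Theorem \ref{th:general}) is that, under the assumptions of \cite{P1} and with no restriction on $p$, all but an exponentially small fraction of queries cost at least $n/(4p)$. This is $\omega(n^{3/4}\log^2n)$ throughout the range treated in \cite{P1}, and $n^{1-o(1)}$ when $p$ is polynomial in $d$. A domain built from an expander shows that nothing better follows from these assumptions (Theorem \ref{th:expander}).

For distance functions in $\R^d$ this bound still misses the linear scan by a factor of order $d$. Our second result (Theorem \ref{th:gauss}) recovers that factor. On the Hamming cube, the gaussian space, and the Euclidean sphere, ball and cube, the cost is $\Omega(\min\{n,nd/p\})$. On the Hamming cube this leads to a complete answer (Theorem \ref{th:cube}): for every $p\geq1$, the best cost attainable by a metric tree is
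\[\Theta\bigl(\min\{n,\,nd/p\}+\log n\bigr).\]
Two questions from \cite{P1} are settled along the way. Trees with unrestricted decision functions can search the Hamming cube at cost $O(\log n)$, and a single argument covers both metric trees and pivot tables. On the domains just listed it gives $\Omega(n)$ for arbitrary pivots.

Our third result (Theorem \ref{th:gated}) removes the Lipschitz condition and the requirement that the search be always correct. On the Hamming cube, a search tree of size $e^{o(d)}$ with arbitrary pruning tests of VC dimension $p$ has average cost at least $n^{1-o(1)}/p$ if it finds a nearest neighbour for a constant fraction of queries.

The combination of concentration and VC theory is due to \cite{P1}. There it is applied to the bins, whose complexity grows with the depth of the tree. We apply it to one decision function at a time, and count the datapoints at which that function can be far from its mean. The count is $O(p)$ in general and $O(p/d)$ on the classical domains. The third result needs different tools, namely hypercontractivity and percolation on the search tree.

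\section{Metric trees}
\label{s:trees}

We use the model of \cite{P1}. Let $(\Omega,\rho)$ be a metric space, $X\subseteq\Omega$ a dataset of $n$ points, and $\F$ a class of $1$-Lipschitz real functions on $\Omega$. A {\em metric tree of type $\F$} is a finite rooted binary tree with a set $B_t\subseteq\Omega$ at every node and a function $f_t\in\F$ at every inner node. The root carries $\Omega$, and the children $t_-,t_+$ of $t$ satisfy
\[B_t\subseteq B_{t_-}\cup B_{t_+},\qquad f_t\leq0\mbox{ on }B_{t_-},\qquad f_t\geq 0\mbox{ on }B_{t_+}.\]
No bound is imposed on the size or depth of the tree.

A {\em range query} with centre $\omega$ and radius $\ve$ asks for the datapoints at distance less than $\ve$ from $\omega$. The search starts at the root. At an inner node $t$ it skips $t_-$ if $f_t(\omega)\geq\ve$, skips $t_+$ if $f_t(\omega)\leq-\ve$, and visits each child not skipped. At a leaf $t$ it reads $X\cap B_t$. The {\em cost} is the number of nodes visited plus the number of datapoints read. It is nondecreasing in $\ve$.

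A {\em nearest neighbour search} explores a subtree containing the root, in any order, and returns the closest datapoint $x$ it has read. To certify the answer, it must have visited every node visited by the range query of radius $\rho(\omega,x)$. Its cost is therefore at least that of the range query of radius $\ve_{NN}(\omega)=\rho(\omega,X)$.

For a large radius the search evaluates every $f_t$ at $\omega$, so we take decision functions to be defined everywhere. Since \cite{P1} also admits partially defined ones, we allow them in Sections \ref{s:outliers} and \ref{s:general}. There $f_t$ must be defined on $B_{t_-}\cup B_{t_+}$, and nothing is skipped at $t$ if $f_t(\omega)$ is undefined.

\section{Workload assumptions}
\label{s:model}

The domain is a separable metric space with a Borel probability measure $\mu$. It depends on a parameter $d\to\infty$, as do $n$, $p$ and $\F$. The concentration function $\alpha_\Omega(\ve)$ is the supremum of $\mu\{x\colon\rho(x,A)\geq\ve\}$ over sets $A$ with $\mu(A)\geq1/2$. We assume
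\begin{equation}
\label{eq:model}
\E\rho(x,y)=\Theta(1),\qquad \alpha_\Omega(\ve)\leq C_0e^{-c_0\ve^2d},\qquad d=n^{o(1)},\qquad \log n=o(d),
\end{equation}
with constants $C_0,c_0>0$. Datapoints $x_1,\dots,x_n$ and query centres are independent with law $\mu$. Write $\bar f=\int f\,d\mu$. Up to a change of constants, the second assumption is equivalent to
\begin{equation}
\label{eq:conc}
\mu\{\abs{f-\bar f}\geq\ve\}\leq C_1e^{-c_1\ve^2d}\quad\mbox{for all $1$-Lipschitz $f$ and all $\ve>0$},
\end{equation}
see \cite[Section 1.3]{Le}.

The class $\F$ does not depend on $X$. Let $\F_\geq$ be the family of sets $\{x\in\mathrm{dom}f\colon f(x)\geq a\}$ with $f\in\F$, $a\in\R$. We assume $\VC(\F_\geq)\leq p$ for an integer $p\geq1$. That is, there are no $p+1$ points on which the family cuts out all subsets. By the Sauer--Shelah lemma (see \cite{V}), the number of traces of such a family on $N$ points is at most
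\begin{equation}
\label{eq:sauer}
\sum_{i\leq p}\binom Ni\leq\min\left\{(N+1)^p,\ 32^pe^{N/32}\right\}.
\end{equation}
The second estimate follows by comparing the sum with $32^p(1+1/32)^N$. We make the usual assumption that events defined by quantifying over $\F$ are measurable.

{\em With high confidence} means with probability $1-e^{-\Omega(d)}$ over $X$. {\em Most queries} means all centres $\omega$ outside a set of measure $e^{-\Omega(d)}$. This set may depend on the tree, but the bound on its measure does not. Implied constants never depend on $p$ or $\F$, and $d$ is always taken sufficiently large. A lower bound for most queries gives the same bound, up to a factor $1-o(1)$, for the average cost.

\section{Query radius}

\begin{lemma}
\label{l:radius}
There is a constant $\ve_0>0$ such that, for every dataset of $n$ points, most queries satisfy $\ve_{NN}(\omega)\geq\ve_0$.
\end{lemma}

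\begin{proof}
Choose $\ve_0$ with $4\ve_0\leq\E\rho(y,z)$. By the triangle inequality, $\rho(x,\cdot)$ has mean at least $2\ve_0$ for every $x$. By (\ref{eq:conc}), every ball of radius $\ve_0$ has measure $e^{-\Omega(d)}$, and so does a union of $n=e^{o(d)}$ of them.
\end{proof}

In particular the datapoints are distinct with high confidence.

On the Hamming cube we need a finer statement. Write the cube as $\{-1,1\}^d$, with the uniform measure and the normalized distance $\rho(x,y)=1/2-\langle x,y\rangle/(2d)$. For a fixed $0<\eta<1$ put
\begin{equation}
\label{eq:balls}
u=\sqrt{2(1-\eta)d\ln n},\qquad N_x=\{\omega\colon\langle x,\omega\rangle\geq u\}.
\end{equation}

\begin{lemma}
\label{l:cover}
One has $\mu(N_x)\leq n^{-1+\eta}$. With high confidence, $\omega\in N_x$ for every point $\omega$ of the cube and every nearest neighbour $x\in X$ of $\omega$.
\end{lemma}

\begin{proof}
The first claim is Hoeffding's inequality. For $j=\lceil(d+u)/2\rceil$, use the bound $\binom dj\geq e^{dH(j/d)}/(d+1)$, where $H$ is the binary entropy in nats. Since $u=o(d)$, it gives
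\[\mu(N_x)\geq (d+1)^{-1}e^{-(1+o(1))u^2/(2d)}=n^{-1+\eta-o(1)}.\]
So the balls $N_x$, $x\in X$, fail to cover the cube with probability at most $2^d\exp(-n^{\eta-o(1)})=e^{-\Omega(d)}$. They all have the same radius, and the second claim follows.
\end{proof}

\section{Pruning and outliers}
\label{s:outliers}

The set of {\em $\ve$-outliers} of $f\in\F$ is
\[O_\ve(f)=\{x\in\mathrm{dom}f\colon\abs{f(x)-\bar f}\geq\ve\}.\]
If $f$ is partially defined, $\bar f$ denotes the mean of a fixed $1$-Lipschitz extension of $f$ to $\Omega$. For fixed $\ve$, (\ref{eq:conc}) gives $\mu(O_\ve(f))=e^{-\Omega(d)}$ uniformly in $f$. A function chosen after seeing $X$ may nevertheless have outliers in $X$, so we put
\[\kappa_\ve(X)=\max_{f\in\F}\ \sharp\{j\colon x_j\in O_\ve(f)\}.\]
This one quantity controls the cost of every tree.

\begin{lemma}
\label{l:reduction}
Fix $\ve>0$. For every dataset $X$ and every metric tree of type $\F$, most range queries of radius $2\ve$ cost at least $n/\max\{1,\kappa_\ve(X)\}$.
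\end{lemma}

\begin{proof}
Grow a subtree ${\mathcal T}_0$ from the root, omitting $t_-$ when $\bar f_t\geq\ve$ and omitting $t_+$ when $\bar f_t\leq-\ve$. Let ${\mathcal T}_1$ be a subtree of ${\mathcal T}_0$ containing the root and having $\min\{n,\abs{{\mathcal T}_0}\}$ nodes. Most queries $\omega$ lie outside all the sets $O_\ve(f_t)$, $t\in{\mathcal T}_1$, because there are at most $n$ of them. Fix such an $\omega$.

If the search skips $t_-$ at a node $t\in{\mathcal T}_1$, then $f_t(\omega)\geq2\ve$, hence $\bar f_t>\ve$ and $t_-\notin{\mathcal T}_0$. The same applies to $t_+$. So the search visits all of ${\mathcal T}_1$. If ${\mathcal T}_1$ has $n$ nodes, we are done.

Otherwise ${\mathcal T}_1={\mathcal T}_0$. For each datapoint $x$, choose a path from the root to a leaf with $x\in B_t$ at every node. If the path stays in ${\mathcal T}_0$, then $x$ is read. If it leaves ${\mathcal T}_0$ by going from $t$ to $t_-$, then $f_t(x)\leq0\leq\bar f_t-\ve$, so $x\in O_\ve(f_t)$. The case of $t_+$ is symmetric. Thus at most $\kappa_\ve(X)\abs{{\mathcal T}_0}$ datapoints are not read, and the bound follows.
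\end{proof}

\section{Lower bound in a general domain}
\label{s:general}

\begin{theorem}
\label{th:general}
Assume (\ref{eq:model}) and fix $\ve>0$. Let $\F$ be a class of possibly partially defined $1$-Lipschitz functions with $\VC(\F_\geq)\leq p$. With high confidence, in every metric tree of type $\F$, most range queries of radius $\ve$ and most nearest neighbour queries cost at least $n/(4p)$.
\end{theorem}

The proof uses the Vapnik--Chervonenkis double sample, with a second sample much larger than the first, as in the theory of $\ve$-nets \cite{KPW}. Concentration lets us make it exponentially large, and this is why no logarithm is lost.

\begin{lemma}
\label{l:general}
For fixed $\ve>0$, with high confidence $\kappa_\ve(X)<4p$.
\end{lemma}

\begin{proof}
Put $N=\lfloor e^{cd}\rfloor$, where the constant $c>0$ is so small that $N\mu(O_\ve(f))\leq1/2$ for all $f\in\F$. Extend the dataset to an i.i.d.\ sample $x_1,\dots,x_N$. Let $E'$ be the event that, for some $f\in\F$, the set $\{j\leq N\colon x_j\in O_\ve(f)\}$ has at least $4p$ elements and is contained in $\{1,\dots,n\}$. If $f$ has $4p$ outliers in $X$, then with conditional probability at least $1/2$ it has none among the new points. Hence $\Pr[\kappa_\ve(X)\geq4p]\leq2\Pr(E')$.

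On a finite set, $O_\ve(f)$ coincides with $\{f\geq\bar f+\ve\}\cup(\{f\geq a\}\setminus\{f\geq b\})$ for suitable $a,b$. By (\ref{eq:sauer}), the outlier sets have at most $(N+1)^{3p}$ traces on the sample. Permute the sample at random, which does not change its law. A given trace with at least $4p$ elements lands in the first $n$ positions with probability at most $(n/N)^{4p}$. Therefore
\[\Pr(E')\leq\left(\frac{(N+1)^3n^4}{N^4}\right)^p=e^{-\Omega(d)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Apply Lemmas \ref{l:reduction} and \ref{l:general} with $\frac12\min\{\ve,\ve_0\}$ in place of $\ve$. Then use Lemma \ref{l:radius} and the monotonicity of the cost in the radius.
\end{proof}

\section{Lower bound in the classical domains}
\label{s:gauss}

We treat the classical domains together, through two properties they share. Below, $g$ denotes a standard gaussian vector.

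\begin{definition}
A domain satisfying (\ref{eq:model}) is {\em of gaussian type} if $\mu$ is the law of $\phi(g)$ for a Borel map $\phi\colon\R^D\to\Omega$, $D=D(d)$, with the following properties.
\begin{itemize}
\item[(G1)] There is a constant $K>0$ such that $\mathrm{Var}\,f(\phi(v+\sigma g))\leq K/d$ for all $1$-Lipschitz $f$, all $v\in\R^D$ and all $0<\sigma\leq1$.
\item[(G2)] For every $\delta>0$ there is a constant $\tau\in(0,1)$ such that, uniformly in $r\in[1-\tau,1]$, all $z$ outside a set of gaussian measure $e^{-\Omega(d)}$ satisfy
\[\E_g\,\rho\bigl(\phi(z),\phi(rz+\sqrt{1-r^2}\,g)\bigr)\leq\delta.\]
\end{itemize}
\end{definition}

The Efron--Stein, Hoeffding and gaussian Poincar\'e inequalities used in the examples can be found in \cite{BLM}.

\begin{example}[Hamming cube]
Let $\phi$ take the sign of each coordinate. The coordinates of $\phi(v+\sigma g)$ are independent, and changing one changes $f$ by at most $1/d$, so the Efron--Stein inequality gives (G1). As a function of a gaussian $z$, the expectation in (G2) is an average of $d$ independent $[0,1]$-valued variables with mean $\pi^{-1}\arccos r$. Hoeffding's inequality gives (G2).
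\end{example}

\begin{example}[Gaussian space and the cube {$[0,1]^d$}]
Divide the Euclidean distance by $\sqrt d$. Let $\phi$ be the identity in the first case, and the coordinatewise normal distribution function in the second. It is $d^{-1/2}$-Lipschitz, so the Poincar\'e inequality gives (G1). The expectation in (G2) is at most $2\tau+\sqrt{2\tau}$ whenever $\abs z\leq2\sqrt d$.
\end{example}

\begin{example}[Sphere and ball]
For the unit sphere in $\R^d$, take $\phi(z)=z/\abs z$. Then $\abs{\phi(z)-\phi(z')}\leq2\abs{z-z'}/\abs z$, which gives (G2) on the set $U=\{\abs z\geq\sqrt d/2\}$. In (G1) we may assume $\sigma=1$ by homogeneity. The restriction of $f\circ\phi$ to $U$ extends to a $4d^{-1/2}$-Lipschitz function on $\R^d$ with values in the same interval of length $2$. Moreover $\Pr[v+g\notin U]\leq\Pr[g\notin U]=e^{-\Omega(d)}$, since among balls of a given radius the centred one has the largest gaussian measure. So (G1) follows from the Poincar\'e inequality. Both properties pass to $1$-Lipschitz images, and the uniform measure on the unit ball of $\R^d$ is the coordinate projection of that on the unit sphere of $\R^{d+2}$.
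\end{example}

\begin{theorem}
\label{th:gauss}
Let the domain be of gaussian type and fix $\ve>0$. Let $\F$ be a class of everywhere defined $1$-Lipschitz functions with $\VC(\F_\geq)\leq p$. With high confidence, in every metric tree of type $\F$, most range queries of radius $\ve$ and most nearest neighbour queries cost $\Omega(\min\{n,nd/p\})$.
\end{theorem}

The theorem rests on a sharper count of outliers.

\begin{lemma}
\label{l:gauss}
Under the assumptions of Theorem \ref{th:gauss}, there is a constant $C$ such that with high confidence $\kappa_\ve(X)\leq Cp/d$.
\end{lemma}

The idea is as follows. As noise is gradually added to an outlier, the expected value of $f$ moves by a constant, while its fluctuations are of order $d^{-1/2}$. So some superlevel set of $f$ distinguishes two noise levels that are only $O(d^{-1/2})$ apart. Such a set can be used to guess $\Omega(d)$ random signs per outlier, whereas a class of VC dimension $p$ can guess only $O(p)$ signs in all. The coupling in Step 2 is a gaussian form of the familiar way to shatter $m$ orthonormal vectors by half-spaces with margin $m^{-1/2}$.

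\begin{proof}
It suffices to count {\em lower} outliers, those with $f(x)\leq\bar f-\ve$. Indeed, on a finite set the superlevel sets of $-f$ are complements of those of $f$, so the class $-\F$ satisfies the same hypotheses.

Write $x_j=\phi(z_j)$ with independent standard gaussian $z_j$. Take $\tau$ from (G2) with $\delta=\ve/4$, and set
\[m=\lfloor cd\rfloor,\quad \xi=m^{-1/2},\quad\lambda=\frac{1-\xi}{1+\xi},\quad r_\ell=1-\lambda^\ell,\quad L=\left\lceil\frac{\sqrt m}2\ln\frac1\tau\right\rceil,\quad\beta=4\sqrt{K/d}.\]
As $\lambda\leq e^{-2\xi}$, we have $r_L\geq1-\tau$. Also $2\beta(L+1)\leq4\sqrt{Kc}\ln(1/\tau)+o(1)$. Fix the constant $c>0$ so small that $2\beta(L+1)\leq\ve/4$.

Let $\nu_\ell(z)$ be the law of $\phi(r_\ell z+\sqrt{1-r_\ell^2}\,g)$, and put $h_\ell(f,z)=\int f\,d\nu_\ell(z)$. For $0\leq\ell<L$, say that a pair $(f,a)\in\F\times\R$ {\em cuts $z$ at level $\ell$} if
\[h_\ell(f,z)\geq a+\beta\quad\mbox{and}\quad h_{\ell+1}(f,z)\leq a-\beta.\]

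\smallskip\noindent{\em Step 1: one threshold cuts half of the outliers.}
With high confidence every $z_j$ satisfies the inequality in (G2) for $r=r_L$. Assume this, and let $x_j$ be a lower outlier of $f$. Then
\[h_0(f,z_j)=\bar f,\qquad h_L(f,z_j)\leq f(x_j)+\ve/4\leq\bar f-3\ve/4.\]
Choose $a$ uniformly in $[\bar f-\ve/2,\bar f]$. With probability at least $1/2$, it is at distance at least $\beta$ from all $L+1$ numbers $h_\ell(f,z_j)$. Their sequence starts above $a$ and ends below it, so in that case $(f,a)$ cuts $z_j$ at some level. By averaging, if $f$ has at least $2k-1$ lower outliers in $X$, then some pair $(f,a)$ cuts at least $k$ of the $z_j$.

\smallskip\noindent{\em Step 2: cutting $k$ given points is unlikely.}
Fix $k$ distinct indices $j$, and a level $\ell_j$ for each. Let $E$ be the event that a single pair $(f,a)$ cuts each of these $z_j$ at level $\ell_j$. We claim that
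\begin{equation}
\label{eq:cut}
\Pr(E)\leq2\cdot32^pe^{-3km/32}.
\end{equation}

For one index, with level $\ell$, generate $z=z_j$ in the following way. Take independent standard gaussian vectors $w,u_1,\dots,u_m$ and independent uniform signs $s_1,\dots,s_m$. With $b=\lambda^\ell/(1+\xi)\in(0,1)$, put
\[z=\sqrt{1-b}\,w+\sqrt b\,\xi\sum_{i=1}^ms_iu_i,\qquad y_i=\sqrt{1-b}\,w+\sqrt b\,u_i.\]
Given the signs, $z$ and $y_i$ are jointly gaussian, each is standard, and their cross-covariance is $1-b+b\xi s_i$ times the identity. This number is $r_\ell$ if $s_i=-1$ and $r_{\ell+1}$ if $s_i=1$. So, given $z$ and the signs, $\phi(y_i)$ has law $\nu_\ell(z)$ or $\nu_{\ell+1}(z)$ respectively. On the other hand, the family $(y_i)$ is independent of the signs.

Do this independently for the $k$ indices. We obtain $km$ points $\phi(y)$, each with a sign. Say that a set $A\subseteq\Omega$ {\em errs} at such a point if the point lies in $A$ and has sign $1$, or lies outside $A$ and has sign $-1$. Let $E'$ be the event that some $A\in\F_\geq$ errs at most $km/4$ times.

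Condition on the $z_j$ and on all signs, and suppose that $E$ holds with witness $(f,a)$. By (G1) and Chebyshev's inequality, the set $\{f\geq a\}$ errs at each point with probability at most $K/(d\beta^2)=1/16$. By Markov's inequality, $E'$ has conditional probability at least $3/4$. Hence $\Pr(E)\leq2\Pr(E')$.

Now condition instead on all the vectors $y$. The signs are still independent and uniform. By Hoeffding's inequality, a given set errs at most $km/4$ times with probability at most $e^{-km/8}$. By (\ref{eq:sauer}) there are at most $32^pe^{km/32}$ traces to consider. This proves (\ref{eq:cut}).

\smallskip\noindent{\em Step 3: the union bound.}
Let $k=\lfloor111p/m\rfloor+1$, so that $32^p\leq e^{km/32}$. The indices and levels can be chosen in at most $(nL)^k\leq e^{km/32}$ ways, because $\log n=o(d)$. By (\ref{eq:cut}), the probability that some pair cuts $k$ of the $z_j$ is at most $2e^{-km/32}=e^{-\Omega(d)}$. By Step 1, with high confidence every $f\in\F$ has at most $2k-2\leq222p/m$ lower outliers in $X$.
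\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
Repeat the proof of Theorem \ref{th:general} with Lemma \ref{l:gauss} in place of Lemma \ref{l:general}.
\end{proof}

The outlier estimates make no reference to trees, so they apply to other schemes as well. Let a {\em Lipschitz scheme of type $\F$} store $e^{o(d)}$ functions from $\F$, chosen after seeing $X$. Given a query of radius $\ve$, it evaluates some of them at $\omega$, selected in any manner. It may discard $x$ if $\abs{f(\omega)-f(x)}\geq\ve$ for an evaluated $f$, and it must read all other datapoints. The cost is the number of evaluations plus the number of points read. A pivot table is the case where $\F$ consists of distance functions to points.

\begin{corollary}
\label{c:schemes}
Theorems \ref{th:general} and \ref{th:gauss} also hold for Lipschitz schemes of type $\F$. On the Hamming cube, the gaussian space, and the Euclidean sphere, ball and cube, $vp$-trees, $M$-trees and pivot tables have average cost $\Omega(n)$ with high confidence, however their vantage points, centres or pivots are chosen in $\Omega$.
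\end{corollary}

\begin{proof}
Most queries lie outside $O_{\ve/2}(f)$ for every stored $f$. For such a query, a point discarded by $f$ belongs to $O_{\ve/2}(f)$, so the cost is at least $n/\max\{1,\kappa_{\ve/2}(X)\}$. This replaces Lemma \ref{l:reduction} in both proofs.

The three named schemes use functions $\rho(x,\cdot)-a$ or $\frac12(\rho(x,\cdot)-\rho(y,\cdot))$, and for these $p=O(d)$. On the Hamming cube they have only $2^{O(d)}$ superlevel sets. In $\R^d$, membership in a superlevel set is a Boolean combination of $O(1)$ polynomial inequalities of bounded degree in $O(d)$ parameters, and such families have VC dimension $O(d)$ \cite{GJ}.
\end{proof}

\section{Matching upper bounds}
\label{s:upper}

Let ${\mathscr D}_k$ be the class of functions $\rho(\cdot,P)$ with $P\subseteq\Omega$ and $1\leq\abs P\leq k$.

\begin{lemma}
\label{l:blocks}
Let $1\leq k\leq n$. Every set of $n$ points in a metric space has a metric tree of type ${\mathscr D}_k$ with $O(n)$ nodes in which every nearest neighbour query can be answered at cost $O(n/k+\log k)$.
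\end{lemma}

\begin{proof}
A {\em test} of a block $P\subseteq X$ is an inner node $t$ with $f_t=\rho(\cdot,P)$, $B_{t_-}=P$ and $B_{t_+}=B_t\setminus P$. Split $X$ into $\lceil n/k\rceil$ blocks of size at most $k$. Link their tests into a chain through the children $t_+$, ending in a leaf without datapoints. If $\abs P=1$, the child $t_-$ of the test of $P$ is a leaf. Otherwise split $P$ into two nearly equal blocks and repeat the construction from $t_-$.

The search runs along the chain, enters a block minimizing $\rho(\omega,P)$, and continues in the same way. It reaches a nearest neighbour at the stated cost. Every test has $f_t(\omega)\geq\ve_{NN}(\omega)$, so the range query of radius $\ve_{NN}(\omega)$ stays within the top chain. The answer is therefore certified.
\end{proof}

\begin{theorem}
\label{th:cube}
On the Hamming cube, for $p\geq1$, put $Q=\min\{n,nd/p\}+\log n$.
\begin{itemize}
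\item[(a)] For every class $\F$ of everywhere defined $1$-Lipschitz functions with $\VC(\F_\geq)\leq p$, with high confidence nearest neighbour search in every metric tree of type $\F$ has average cost $\Omega(Q)$.
\item[(b)] For some such class, every set of $n$ points has a metric tree with $O(n)$ nodes in which every nearest neighbour query can be answered at cost $O(Q)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) In view of Theorem \ref{th:gauss}, only the term $\log n$ remains. A search of cost at most $j=\lfloor\frac14\log_2n\rfloor$ finds its answer in a leaf of depth at most $j$ holding at most $j$ datapoints. These leaves hold at most $j2^j$ datapoints altogether. By Lemma \ref{l:cover} with $\eta=1/2$, the queries having one of them as a nearest neighbour form a set of measure at most $j2^jn^{-1/2}=o(1)$.

(b) If $p<2d$, use a single leaf. Otherwise let $k=\min\{n,\lfloor p/(2d)\rfloor\}$. The family $({\mathscr D}_k)_\geq$ has at most $(d+2)2^{dk}\leq2^p$ members, so its VC dimension is at most $p$. Apply Lemma \ref{l:blocks}.
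\end{proof}

\begin{remark}
With $k=n$, Lemma \ref{l:blocks} gives cost $O(\log n)=o(d)$. This answers affirmatively the question in \cite{P1} whether cost polynomial in $d$ is attainable when the evaluation time of decision functions is disregarded.
\end{remark}

\begin{remark}
\label{r:euclid}
Unions of $k$ Euclidean balls have VC dimension $O(kd\log2k)$ \cite{BEHW}. So on the Euclidean domains of Section \ref{s:gauss}, for $p\geq d$, Lemma \ref{l:blocks} gives the upper bound $O((nd/p)\log(2p/d)+\log n)$.
\end{remark}

Next we show that the factor $d$ gained in Theorem \ref{th:gauss} does not follow from concentration alone. This remains so if the gaussian estimate on $\alpha_\Omega$ is required to be two-sided.

\begin{theorem}
\label{th:expander}
Let $n,d$ be as in (\ref{eq:model}) and let $2\leq p\leq n$. There are a domain satisfying (\ref{eq:model}) and a class $\F$ with $\VC(\F_\geq)\leq p$ such that every set of $n$ points has a metric tree of type $\F$ with average nearest neighbour cost $O(n/p)$. Moreover, $\alpha_\Omega(\ve)\geq ce^{-\ve^2d}$ for $0<\ve\leq1$, with an absolute constant $c>0$.
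\end{theorem}

\begin{proof}
By \cite{LPS}, there are $h>0$ and finite connected $6$-regular graphs of arbitrarily large girth in which every set $S$ of at most half the vertices has at least $(1+h)\abs S$ vertices within distance one. Take such a graph with girth greater than $3n^27^d$, and let $V$ be its vertex set. Give $\Omega=V\times\R$ the product of the uniform measure and the normal law $N(0,1/d)$, and the metric
\[\rho((v,s),(v',s'))=\min\bigl\{1,\ \max\{\dist(v,v')/d,\ \abs{s-s'}\}\bigr\}.\]

\smallskip\noindent{\em The domain.}
A graph ball of radius $d$ has at most $7^d$ vertices, so $\E\rho=1-o(1)$. If $A\subseteq V$ contains at least half the vertices, then by expansion the proportion of vertices at distance more than $j$ from $A$ is at most $(1+h)^{-j}$. Hence $V$, with the metric $\min\{1,\dist/d\}$, has concentration function at most $(1+h)^{1-\ve^2d}$ for $\ve\leq1$, and zero for $\ve>1$. So both factors of $\Omega$ satisfy (\ref{eq:conc}). Averaging over one variable at a time shows that $\Omega$ does too. The set $V\times(-\infty,0]$ gives the lower estimate on $\alpha_\Omega$.

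\smallskip\noindent{\em The tree.}
Put $k=\lfloor p/2\rfloor$, and let $\F$ consist of the functions
\[f_P(v,s)=\min\{1,\dist(v,P)/d\},\qquad P\subseteq V,\quad1\leq\abs P\leq k.\]
Split $X$ into $O(n/k)$ blocks of size at most $k$, one of them a singleton. Form a single chain of tests as in Lemma \ref{l:blocks}, using for each block the function $f_P$ of its projection $P$ to $V$, and make each child $t_-$ a leaf. Outside a set of queries of measure at most $n7^d/\abs V\leq1/n$, all these functions equal $1$ and all datapoints are at distance $1$. The search then runs along the chain and reads the singleton, at cost $O(n/k)$. The remaining queries are answered by a full traversal, at cost $O(n)$.

\smallskip\noindent{\em The VC dimension.}
Apart from $\emptyset$ and $\Omega$, the complement of a set in $\F_\geq$ has the form $U\times\R$, where $U$ is a union of at most $k$ graph balls of radius less than $d$. Let $Y\subseteq V$ have $2k+1$ points. It suffices to find a $(k+1)$-point subset of $Y$ that is not the trace of such a $U$.

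The vertices within distance $d$ of $Y$ are fewer than the girth, so they induce a forest. Every nonempty trace on $Y$ of a ball of radius less than $d$ is the trace of a ball of this forest. Root its components and order $Y$ by nondecreasing depth.

We claim that traces of balls with the same last element $y$ are nested. Let the balls be $B(c,r)$ and $B(c',r')$, and let $v$ be the lowest common ancestor of $c$, $c'$ and $y$. It lies on the path from $y$ to one of the centres, say $c'$. Put $r_0=r'-\dist(c',v)\geq\dist(v,y)$, and consider only vertices no deeper than $y$. Among them, both $B(c',r')$ and $B(v,r_0)$ contain all descendants of $v$, while paths from $c$ or $c'$ to the other vertices pass through $v$. So on these vertices $B(c',r')$ coincides with $B(v,r_0)$. The ball $B(c,r)$ contains this set if $r-\dist(c,v)\geq r_0$, and its trace is contained in it otherwise. This proves the claim.

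Thus, if $y$ is the last element of some trace of a ball with two or more points, there is an earlier point $\pi(y)$ lying in all such traces. Colour $Y$ with two colours, in order, so that $y$ and $\pi(y)$ always differ. Some $k+1$ points have the same colour. Their set contains no trace of a ball with two or more points, and so it is not a union of $k$ traces. Hence $\VC(\F_\geq)\leq2k\leq p$.
\end{proof}

\section{Arbitrary pruning rules}
\label{s:gated}

So far, every skipped branch has come with a proof that it was irrelevant. Schemes that skip branches which are merely unlikely to matter are singled out in \cite{P1} as lying beyond the method of that paper. We now treat such schemes on the Hamming cube.

Let $\mathscr C$ be a family of subsets of the cube, independent of $X$. A {\em gated tree of type $\mathscr C$} is a finite rooted tree with at most two children per node. Each node $t$ other than the root has a {\em gate} $G_t\in\mathscr C$, and each node has a list $X_t\subseteq X$. Lists may overlap. A query $\omega$ visits the root, and it visits a child $t$ of a visited node when $\omega\in G_t$. It {\em succeeds} if a visited list contains one of its nearest neighbours. Let $R_t$ be the set of queries visiting $t$, and put $q_t=\mu(R_t)$. The average cost is
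\[T=\sum_tq_t(1+\abs{X_t}).\]
The model includes decision trees, metric trees pruned with arbitrary preset thresholds, trees with overlapping cells, and forests of these joined by trivial gates.

\begin{theorem}
\label{th:gated}
On the Hamming cube, let $\VC({\mathscr C})\leq p$, let $S=e^{o(d)}$, and fix $0<\delta<1$. With high confidence, every gated tree of type $\mathscr C$ with at most $S$ nodes, which succeeds on a set of queries of measure $\sigma$, has average cost
\[T\geq\left(\sigma-\frac1n\right)\frac{n^{1-\delta}}p.\]
\end{theorem}

For ordinary decision trees, where a query follows one branch, bounds of this shape on specially constructed datasets follow from asymmetric communication complexity, see \cite{ACP,BR,Pa}. Here a query may branch freely, and the data are uniformly random. The use of hypercontractivity for nearest neighbour lower bounds comes from \cite{MNP,PTW,ALRW}. Handling data-dependent partitions through a bound on their description is an idea of Andoni and Razenshteyn \cite{AR}. To avoid losing a factor equal to the depth of the tree, we use the weighted second moment method for percolation on trees, due to Lyons \cite{Ly}.

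Take $\eta=\delta/3$ in (\ref{eq:balls}), and put
\[s=\ln(nS)=o(d),\qquad\theta=n^{-1+2\eta}.\]
Say that a set $R$ {\em favours} a point $x$ of the cube if $\mu(R)\geq e^{-s}$ and $\mu(R\cap N_x)>\theta\mu(R)$. A node $t$ favours $x$ if $R_t$ does. By Lemma \ref{l:cover}, the root favours no point.

\begin{lemma}
\label{l:favour}
For every set $R$, the set $F$ of points favoured by $R$ has measure at most $n^{-3}$.
\end{lemma}

\begin{proof}
The two-function hypercontractivity theorem \cite[Section 10.1]{OD} states that, for independent uniform $x,\omega$ and for $a,b\geq0$ with $0\leq r\leq\sqrt{ab}\leq1$,
\[\E\Bigl[f_1(x)f_2(\omega)\prod_i(1+rx_i\omega_i)\Bigr]\leq\Vert f_1\Vert_{1+a}\Vert f_2\Vert_{1+b}.\]
Suppose $\mu(F)>n^{-3}$. Then $\mu(R)\geq e^{-s}$. Apply the theorem to the indicators of $F$ and $R$, with
\[\lambda=u/d,\qquad r=\tanh\lambda,\qquad a=r\sqrt{s/(3\ln n)},\qquad b=r\sqrt{3\ln n/s}.\]
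For independent $x$ and $\omega$, now uniform in $F$ and in $R$, we get
\[\E\prod_i(1+rx_i\omega_i)\leq\mu(F)^{-a}\mu(R)^{-b}\leq\exp\bigl(2r\sqrt{3s\ln n}\bigr)=n^{o(1)},\]
since $r\leq\sqrt{2\ln n/d}$ and $s=o(d)$. Also $e^{\lambda\langle x,\omega\rangle}=(\cosh\lambda)^d\prod_i(1+rx_i\omega_i)$. By the definition of $F$ and Markov's inequality,
\[\theta<\Pr[\langle x,\omega\rangle\geq u]\leq e^{-\lambda u+\lambda^2d/2}\,n^{o(1)}=n^{-1+\eta+o(1)}.\]
The term $o(1)$ does not depend on $R$, so this is a contradiction for large $d$.
\end{proof}

\begin{lemma}
\label{l:subtrees}
With high confidence, for every $j\geq1$ and every gated tree of type $\mathscr C$ with $j$ nodes, at most $4dpj$ datapoints are favoured by some node.
\end{lemma}

\begin{proof}
We may assume $j\leq n$. The lists play no role here. By (\ref{eq:sauer}), $\abs{\mathscr C}\leq2^{2dp}$, so the shape and gates can be chosen in at most $4^j2^{2dpj}\leq2^{3dpj}$ ways. For each choice, the favoured points form a set of measure at most $jn^{-3}\leq n^{-2}$. It contains $k=4dpj$ or more datapoints with probability at most $\binom nkn^{-2k}\leq2^{-k}$. The total failure probability is at most $\sum_{j\geq1}2^{-dpj}\leq2^{1-d}$.
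\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gated}]
Assume the conclusions of Lemmas \ref{l:cover} and \ref{l:subtrees}, and fix a tree. Delete all nodes with $q_t<e^{-s}$. What remains is a subtree containing the root. Its cost is at most $T$, and it succeeds on a set of measure at least $\sigma-Se^{-s}=\sigma-1/n$. We work in this subtree.

A successful query lies in $R_t\cap N_x$ for some node $t$ and some $x\in X_t$. The pairs $(t,x)$ in which $t$ does not favour $x$ account for measure at most $\theta\sum_tq_t\abs{X_t}\leq\theta T$.

To treat the other pairs, consider the nodes having a child that favours $x$, and let $A_x$ consist of those with no proper ancestor of the same kind. Every node favouring $x$ descends from a node of $A_x$. No node on the path from the root to a node of $A_x$, ends included, favours $x$. Setting $W_x=\mu(N_x\cap\bigcup_{t\in A_x}R_t)$, we obtain
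\begin{equation}
\label{eq:success}
\sigma-1/n\leq\theta T+\sum_{x\in X}W_x.
\end{equation}

Keep the edge from a node $v$ to its child $t$ with probability $q_t/q_v$, independently for all edges. Let $\mathcal S$ be the component of the root. Writing $t\wedge t'$ for the lowest common ancestor, we have
\[\Pr[t\in{\mathcal S}]=q_t,\qquad\Pr[t,t'\in{\mathcal S}]=\frac{q_tq_{t'}}{q_{t\wedge t'}},\qquad\E\abs{\mathcal S}\leq T.\]
We claim that for every $x\in X$,
\begin{equation}
\label{eq:perc}
W_x\leq\theta(1+s)\,\Pr[{\mathcal S}\cap A_x\neq\emptyset].
\end{equation}

We may assume $W_x>0$. Partition $N_x\cap\bigcup_{t\in A_x}R_t$ into pieces indexed by $t\in A_x$, the piece of $t$ lying in $R_t$, and let $w_t$ be their measures. For a node $v$, let $w(v)$ be the sum of $w_t$ over the $t\in A_x$ in the subtree rooted at $v$. If there is such a $t$, then $v$ does not favour $x$, and so
\[w(v)\leq\mu(N_x\cap R_v)\leq\theta q_v.\]
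Let $v_0,\dots,v_h=t$ be the path from the root to some $t\in A_x$. Summing by parts and using $1-y\leq\ln(1/y)$, we find
\begin{align*}
\sum_{t'\in A_x}\frac{w_{t'}}{q_{t\wedge t'}}
&=w(v_0)+\sum_{i=1}^hw(v_i)\left(\frac1{q_{v_i}}-\frac1{q_{v_{i-1}}}\right)\\
&\leq\theta+\theta\sum_{i=1}^h\left(1-\frac{q_{v_i}}{q_{v_{i-1}}}\right)
\leq\theta\left(1+\ln\frac1{q_t}\right)\leq\theta(1+s).
\end{align*}
Thus the random variable $Z=\sum_{t\in A_x\cap\mathcal S}w_t/q_t$ satisfies $\E Z=W_x$ and
\[\E Z^2=\sum_{t,t'\in A_x}\frac{w_tw_{t'}}{q_{t\wedge t'}}\leq\theta(1+s)W_x.\]
Now (\ref{eq:perc}) follows from $\Pr[Z>0]\geq(\E Z)^2/\E Z^2$.

The nodes of $\mathcal S$ together with their children form a gated tree with at most $3\abs{\mathcal S}$ nodes and the same sets $R_t$. If $\mathcal S$ meets $A_x$, one of these nodes favours $x$. By Lemma \ref{l:subtrees}, this happens for at most $12dp\abs{\mathcal S}$ datapoints. Summing (\ref{eq:perc}) over $X$ and substituting in (\ref{eq:success}) gives
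\[\sigma-1/n\leq\theta T\bigl(1+12dp(1+s)\bigr)\leq pTn^{-1+3\eta},\]
because $s\leq d=n^{o(1)}$.
\end{proof}

We add three comments on the scope of Theorem \ref{th:gated}.

(1) The inequality holds for all trees at once and is linear in $T$ and $\sigma$. By averaging, it applies to any randomized scheme that becomes a gated tree of type $\mathscr C$ with at most $S$ nodes once its random bits are fixed.

(2) Some restriction on size is necessary. A tree with fewer than $2^{d+1}$ nodes can read the query one coordinate at a time and then look up the answer, at cost $O(d)$.

(3) The exponent is optimal for $p\leq n$. For $p<2d$ use a linear scan. Otherwise take the tree of Theorem \ref{th:cube}(b), and give the children $t_-$ and $t_+$ of the test of $P$ the gates $\bigcup_{x\in P}N_x$ and $\Omega$. These gates come from a fixed family of at most $2^p$ sets. By Lemma \ref{l:cover}, with high confidence every query succeeds. The average cost is $O(nd/p+n^\eta\log n)$, where $\eta>0$ is an arbitrarily small constant.

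\section{Conclusion}

In the model of \cite{P1}, the saving of a metric tree over a linear scan is limited by the number of datapoints that one decision function can have as outliers. That number is $O(p)$ in a general concentrated domain and $O(p/d)$ in the classical ones. The resulting lower bounds are attained on an expander domain and, up to the unavoidable additive term $\log n$, on the Hamming cube. For the Euclidean domains with $p\gg d$, a factor $\log(p/d)$ separates Theorem \ref{th:gauss} from Remark \ref{r:euclid}, and we do not know whether it is needed.

The curse of dimensionality conjecture, as stated in \cite{P1}, concerns the cell probe model, and we do not prove it. Theorem \ref{th:gated} establishes its analogue for gated trees with tests of polynomial VC dimension: subexponential space forces query cost $n^{1-o(1)}$. The proof uses the facts that each node is reached along a unique path, and that the decision to enter it depends only on its gate. It does not cover graph-based indexes, or uncertified searches that carry information from one branch to another.

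\end{document}
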